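\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Reeb pairs and the existence of trails on zebra surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zebra surface carries a singular foliation of every slope, and its trails are the analogues of geodesics. Hooper, Valdez and Weiss showed that homotopy classes of arcs and loops are represented by trails when the surface is triangulated by saddle connections. We determine exactly which classes are represented, on every zebra surface, compact or not: the only obstruction is a pair of nonseparated leaves of one foliation. On a closed surface, a loop is represented precisely when it crosses no full cylinder. We also characterize the zebra surfaces that can be triangulated by saddle connections, show that every nonsingular zebra torus has a closed leaf, and prove the conjecture of Hooper, Valdez and Weiss on noncompact Euclidean cone surfaces.
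\end{abstract}

\maketitle

\section{Introduction}

On a closed translation surface, every homotopy class of arcs or loops contains a geodesic, which can be found by minimizing length. On a dilation surface there is no length to minimize, and on a noncompact translation surface a minimizing sequence may leave every compact set. In both settings some classes have no geodesic. All of these surfaces do carry a singular foliation of each slope, and this is enough to say what a geodesic is.

Hooper, Valdez and Weiss \cite{HVW} made this into a definition. A \emph{zebra surface} is an oriented surface $S$ with singular foliations $\sF_m$, $m\in\R\cup\{\infty\}$, such that the leaves issuing from each point $p$ are arranged like the rays from the apex of a Euclidean cone of angle $(\alpha(p)+2)\pi$. Here $\alpha(p)\geq-1$ is an integer that vanishes outside a closed discrete set of \emph{singularities}. See \cite[\S2]{HVW} for the formal definition. Our surfaces are connected.

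The analogue of a geodesic is called a trail. The main theorems of \cite{HVW} say that a triangulation by saddle connections guarantees a trail in every class, and that for closed surfaces with a singularity other than a pole this condition is also necessary. They leave open which classes are represented when there is no triangulation, and which noncompact surfaces have one. We answer both questions without any hypothesis on the surface.

\subsection{Main results}

A \emph{pole} is a point with $\alpha=-1$. Let $Z$ be the \emph{PRU cover} of $S$, the largest cover that is doubly branched over the poles and unbranched elsewhere. It is a \emph{zebra plane}, that is, an open disk with a zebra structure for which $\alpha\geq0$. Its deck group is denoted by $\Gamma$. Free homotopy classes of loops are understood in the pole-resolved sense, so they are conjugacy classes in $\Gamma$. We call an element or class \emph{essential} if it has infinite order; these are the nontrivial non-polar classes of \cite{HVW}.

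A \emph{trail} in $Z$ is a maximal path that follows leaves and changes leaf only at singularities, where it makes an angle of at least $\pi$ on both sides. Two points are \emph{joined} if they lie on a common trail. We write $U_x$ for the set of points joined to $x$, and call $Z$ \emph{convex} if any two points are joined. An \emph{axis} of an essential $\delta\in\Gamma$ is a $\delta$-invariant trail. The class of $\delta$ contains a closed trail exactly when $\delta$ has an axis.

A \emph{half-plane} is the closure of a component of the complement of a trail. It is \emph{straight} if all its exterior angles equal $\pi$. Its boundary then has constant slope, which we call the slope of the half-plane.

\begin{definition}
A \emph{Reeb pair} consists of two disjoint straight half-planes $H_0,H_1$ of the same slope $m$, for which there are leaves $\Lambda_n$ of slope $m$ outside $H_0\cup H_1$ and points $a_n,b_n\in\Lambda_n$ converging to points of $\partial H_0$ and $\partial H_1$, respectively.
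\end{definition}

For example, $\{\arg\leq0\}$ and $\{\arg\geq\pi\}$ form a Reeb pair in the universal cover of $\C^*$. It is easy to see that no trail meets both members of a Reeb pair. We prove that there is no other obstruction.

\begin{theorem}[Arcs]\label{thm:arcs}
Two points of a zebra plane $Z$ fail to be joined if and only if they lie in the two half-planes of a Reeb pair. More precisely, every component of $Z\smallsetminus U_x$ is the half-plane $H_1$ of a Reeb pair with $x\in H_0$. In particular, $Z$ is convex if and only if it contains no Reeb pair.
\end{theorem}

Say that $\delta$ \emph{crosses} a Reeb pair if its members can be ordered so that, for every compact $K\subset Z$, we have $\delta^{-n}K\subset H_0$ and $\delta^nK\subset H_1$ for all large $n$.

\begin{theorem}[Loops]\label{thm:loops}
Let $S$ be any zebra surface and let $\delta\in\Gamma$ be essential. The following are equivalent:
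\begin{enumerate}[label=\textup{(\alph*)}]
\item The class of $\delta$ contains a closed trail.
\item Some point $x\in Z$ is joined to $\delta^kx$ for some $k\geq3$.
\item $\delta$ crosses no Reeb pair.
\end{enumerate}
\end{theorem}

This determines exactly when the non-realization case of \cite[Theorem 1.3]{HVW} occurs. That theorem describes the closed trails of a primitive class once one of them exists.

On closed surfaces the obstruction is a familiar one. If a class contains more than one closed trail, these trails sweep out a \emph{cylinder} (possibly a whole torus), and each has constant slope. The cylinder is \emph{full} if every slope occurs. Likewise, a \emph{full strip} in $Z$ is the closed region between two axes of an essential element, when every slope occurs among the axes in that region.

\begin{theorem}[Closed surfaces]\label{thm:closed}
Let $S$ be any closed zebra surface.
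\begin{enumerate}
\item The region between the half-planes of any Reeb pair is a full strip.
\item Two points of $Z$ fail to be joined if and only if they lie in the two closed half-planes complementary to a full strip.
\item An essential class contains a closed trail if and only if it has geometric intersection number zero with the core curve of every full cylinder.
\end{enumerate}
\end{theorem}

The ``only if'' part of (3) is \cite[Proposition 1.5]{HVW}. Theorem \ref{thm:closed} turns the global criterion of \cite[Theorem 1.6]{HVW} into one for each class, and it needs no singularities. It therefore settles \cite[Question 11.1]{HVW}.

\begin{corollary}\label{cor:torus}
Every zebra torus without singularities has a closed leaf. Either every nontrivial class is represented by a closed leaf, or the represented classes are exactly the nontrivial powers of one primitive class.
\end{corollary}

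A \emph{leaf triangulation} of $S$ is a $\Gamma$-invariant triangulation of $Z$ whose vertices are the singularities and whose edges are saddle connections. Our last result on zebra surfaces supplies the converse to \cite[Theorem 1.2]{HVW}.

\begin{theorem}[Triangulations]\label{thm:tri}
For any zebra surface $S$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ has a leaf triangulation.
\item $Z$ contains no Reeb pair, and every half-plane of $Z$ has a singularity in its interior.
\end{enumerate}
\end{theorem}

\subsection{Contexts}

\subsubsection{Foliations and spaces of geodesics}
The boundaries of a Reeb pair are nonseparated leaves in the sense of Haefliger and Reeb \cite{HR}. The principle that on a compact surface such leaves come from Reeb annuli goes back to Kneser \cite{Kn} for the torus; see \cite{FP} for a recent dichotomy of this kind. We prove the version we need directly. For linear connections, Beem, Low and Parker \cite[Theorem 4.2]{BLP} deduce geodesic connectedness from the Hausdorff property of the space of geodesics, under an additional hypothesis. Theorem \ref{thm:arcs} is in the same spirit. It allows branching geodesics, tests one slope at a time, and is an equivalence for each pair of points.

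\subsubsection{Closed dilation surfaces}
Veech showed that a closed dilation surface can be triangulated by saddle connections exactly when it has no dilation cylinder of angle at least $\pi$; see the appendix of \cite{DFG}. Tahar \cite{Ta} gave another proof and studied geodesic representatives of arcs in the complement of these cylinders. Together with \cite[Theorem 1.6]{HVW}, these are the closest predecessors of Theorem \ref{thm:closed}.

\subsubsection{Noncompact translation surfaces and cone surfaces}
Theorems \ref{thm:arcs}, \ref{thm:loops} and \ref{thm:tri} apply to translation surfaces without any completeness assumption. Reeb pairs cannot be replaced by cylinders there: $\C^*$ has no cylinder, and its generating loop has no geodesic representative. The second condition in Theorem \ref{thm:tri}(b) is also needed, as the double cover of $\C$ branched at one point shows.

Euclidean cone surfaces with arbitrary angles are not zebra surfaces, but we can treat them by a separate argument.

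\begin{theorem}\label{thm:cone}
Let $S$ be an oriented Euclidean cone surface with a locally finite triangulation whose vertices are the cone points and whose edges are saddle connections. Suppose that every cone angle $\theta(v)$ exceeds $2\pi$, and that $\sum(\theta(v)-2\pi)=\infty$ along every infinite simple edge path. Then any two points of the universal cover lie on a common geodesic, and every nontrivial free homotopy class contains a closed geodesic.
\end{theorem}

The case $\theta\geq2\pi+\epsilon$ is \cite[Conjecture 1.9]{HVW}. An example given there shows that $\theta>2\pi$ alone is not enough.

\subsection{Outline of paper}
Section \ref{s:basic} lists the results of \cite{HVW} that we use and describes the leaves between the members of a Reeb pair. In Section \ref{s:arcs} we prove Theorem \ref{thm:arcs} by following trails from $x$ to the boundary of $U_x$. Section \ref{s:loops} proves Theorem \ref{thm:loops}; the main difficulty is to find a point from which the obstruction is visible. Sections \ref{s:closed}, \ref{s:tri} and \ref{s:cone} prove Theorems \ref{thm:closed}, \ref{thm:tri} and \ref{thm:cone}, and can be read independently of each other. Section \ref{s:questions} records what remains open.

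\section{Basic definitions and observations}\label{s:basic}

\subsection{The geometry of zebra planes}
An \emph{arc} is a compact piece of a trail, and $\ol{xy}$ denotes the arc from $x$ to $y$. A \emph{segment} is a nondegenerate arc with no singularity in its interior. A \emph{polygon} is a disk bounded by finitely many segments. A set is \emph{convex} if any two of its points are joined by an arc inside it. We use the following results of \cite{HVW}, numbered as in the arXiv version with eleven sections.

\begin{enumerate}[label=(Z\arabic*)]
\item\label{GB} A polygon with interior angles $\theta_i$ satisfies $\sum(\pi-\theta_i)=2\pi+\pi\sum\alpha(p)$, the last sum being over its interior. So at least three $\theta_i$ are less than $\pi$. The angles on one side of a closed polygonal curve in any zebra surface add up to a multiple of $\pi$. (Theorem 2.6; Propositions 2.7 and 3.4.)

\item\label{bigon} Arcs extend to trails, trails are properly embedded lines, and the intersection of two arcs is connected. In particular, no arc leaves a half-plane and returns to it. (Propositions 3.5 and 3.6; Theorems 3.15 and 3.19.)

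\item\label{cvx} A polygon whose exterior angles are at least $\pi$ is convex. Every point has arbitrarily small neighborhoods of this kind. (Theorem 7.3; Corollary 3.11.)

\item\label{trap} Let $\ol{pq}$ have all its angles on one side equal to $\pi$, and let two segments leave $p$ and $q$ to that side at angles in $(0,\pi)$. Then $\ol{pq}$ is the base of arbitrarily thin trapezoids with legs on these segments. Also $p$ is joined by a segment to a point of the second one other than $q$. Two arcs of constant slope $m$, and two disjoint segments of other slopes connecting their endpoints, always bound a trapezoid. A trapezoid has no interior singularities, and it is foliated by segments parallel to the base that run from leg to leg. (Propositions 3.8 and 3.9; Lemmas 3.10 and 6.1; Corollary 3.14.)

\item\label{mono} The set $U_x$ is open. Along a segment in $U_x$ transverse to the arcs from $x$, the slope with which those arcs arrive is continuous and strictly monotone, in the same sense as in the Euclidean plane. If three segments bound a triangle, their slopes are in the same cyclic order as for a Euclidean triangle. (Theorems 7.1 and 7.2; Proposition 3.2.)

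\item\label{deck} A nontrivial inessential element of $\Gamma$ is an involution, turning by $\pi$ about a fixed point. If $\delta$ is essential, then $Z/\langle\delta\rangle$ is an open annulus. Distinct axes of $\delta$ are disjoint. The region between them is foliated by axes, has no interior singularities, and has all its boundary angles equal to $\pi$. If that region is not a full strip, some segment crosses it. (Proposition 9.1; Corollary 9.2; Theorems 9.14 and 9.19; Lemma 10.2.)
\end{enumerate}

\subsection{Triangles and half-planes}

\begin{lemma}\label{l:triangle}
Suppose $\ol{xy}$, $\ol{yz}$ and $\ol{zx}$ exist and have no point common to all three. After the initial pieces shared at $x$, $y$ and $z$ are deleted, they bound a convex polygon $\Delta$ without interior singularities, whose three corners have angles less than $\pi$. The arc from $x$ to any point of $\Delta$ consists of the piece deleted at $x$ followed by an arc in $\Delta$.
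\end{lemma}

\begin{proof}
By \ref{bigon}, what remains is a simple closed curve. Away from the three corners, its angles on both sides are at least $\pi$. By \ref{GB}, the corner angles add up to at most $\pi-\pi\sum\alpha(p)$. So each is less than $\pi$, and there is no interior singularity. Convexity follows from \ref{cvx}. The piece deleted at $x$ satisfies the angle condition with both adjacent sides of $\Delta$, hence with every direction between them.
\end{proof}

\begin{lemma}\label{l:straight}
Let $H$ and $H'$ be straight half-planes with a common boundary point $x$. Then $H=H'$, or $H\cup H'=Z$, or their exterior sectors at $x$ overlap in a sector of angle in $(0,\pi)$. Consequently, two straight half-planes of the same slope that do not cover $Z$ are equal, or are disjoint, or one lies in the interior of the other.
\end{lemma}

\begin{proof}
A straight half-plane is determined by its exterior sector at one boundary point. So suppose the open exterior sectors at $x$ are disjoint. Both rays of $\partial H'$ from $x$ start in $H$. They cannot leave $H$, by \ref{bigon} and because the exterior angles of $H$ are $\pi$. The connected set $Z\smallsetminus H$ therefore misses $\partial H'$. It meets $H'$ near $x$, so it lies in $H'$.
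\end{proof}

\subsection{The band of a Reeb pair}\label{ss:band}
Let $H$ be straight of slope $m$. No segment of slope $m$ leaves $\partial H$ to the outside. Suppose leaves of slope $m$ outside $H$ approach one point of $\partial H$. By \ref{trap}, they then follow any given arc of $\partial H$ arbitrarily closely, and they eventually cross any given segment leaving $\partial H$ to the outside.

Now let $(H_0,H_1)$ be a Reeb pair. Choose short disjoint segments $K_i\colon[0,1]\to Z$ that meet $H_0\cup H_1$ only in the nonsingular points $K_i(1)\in\partial H_i$. The leaves $\Lambda_n$ cross both, and any two of them bound a trapezoid with legs on $K_0$ and $K_1$. After shortening and reparameterizing the $K_i$, we obtain disjoint segments $\lambda_t$ of slope $m$ from $K_0(t)$ to $K_1(t)$, for all $t\in[0,1)$. Set
\[
B=\bigcup_{t<1}\lambda_t,\qquad C=K_0\cup\lambda_0\cup K_1 .
\]
We call $B$ the \emph{band} of the pair. The set $C$ is compact. Let $\rho$ be the open ray of $\partial H_0$ from $K_0(1)$ that the $\lambda_t$ follow as $t\to1$.

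\begin{lemma}\label{l:band}
\begin{enumerate}
\item No trail meets both $H_0$ and $H_1$.
\item A segment leaving a point of $\rho$ to the outside of $H_0$ stays in $B$ until it meets $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose an arc runs from $\partial H_0$ to $\partial H_1$ with its interior outside both half-planes. For large $n$, the leaf $\Lambda_n$ crosses it transversally near each end. This contradicts \ref{bigon}.

The segment in (2) crosses $\lambda_t$ for all $t$ near $1$. It thereby enters the trapezoid between $\lambda_0$ and $\lambda_t$, and by \ref{bigon} it cannot leave through $\lambda_t$.
\end{proof}

\section{Joining points by trails}\label{s:arcs}

Fix $x\in Z$. We first show that trails from $x$ cannot become tangent to a segment that they cross.

\begin{lemma}\label{l:slope}
Let $J\colon[0,1]\to Z$ be a segment with $J([0,1))\subset U_x$. Suppose that $J(0)\neq x$ is nonsingular and that $\ol{xJ(0)}$ arrives with a slope different from that of $J$. Then the arcs $\tau_t=\ol{xJ(t)}$, $t<1$, all arrive transversally from the same side. Their slope $\mu(t)$ at $J(t)$ is continuous and strictly monotone, and $\lim_{t\to1}\mu(t)$ is not the slope of $J$.
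\end{lemma}

\begin{proof}
Extend $J$ to a trail $\ell$. By \ref{bigon}, $\tau_0$ meets $\ell$ only at $J(0)$, so $x\notin\ell$. If $\tau_t$ ended with a piece of $\ell$, it would pass through $J(0)$ along $\ell$, or could be extended to do so. This contradicts the uniqueness of $\tau_0$. So each $\tau_t$ meets $\ell$ only at $J(t)$, and \ref{mono} applies.

Reindex the slopes so that $J$ points vertically upward with $x$ on its left. Then $\mu$ is real and increasing. By \ref{trap}, there is a point $w$ in the interior of the last segment of $\tau_0$ that is joined to $J(1)$ by a segment, say of slope $M\in\R$. The triangle with vertices $w$, $J(0)$ and $J(1)$ is convex and $\tau_0$ leaves it at $w$, so it does not contain $x$.

For $0<t<1$, the arc $\tau_t$, traced backward, enters this triangle and must leave it. It cannot meet $\ol{wJ(0)}$, since it would then follow $\tau_0$ from $x$ to that nonsingular point and on to $J(0)$. So it leaves through $\ol{wJ(1)}$, cutting off a triangle. By \ref{mono}, $\mu(t)<M$.
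\end{proof}

\begin{proposition}\label{p:window}
Let $J\colon[0,1]\to Z$ be a segment with $J([0,1))\subset U_x$ and $r=J(1)\notin U_x$. There is a Reeb pair $(H_0,H_1)$ such that $x\in H_0$, $J\cap H_1=\{r\}$, and $U_x\cup H_1$ is a neighborhood of $H_1$.
\end{proposition}

\begin{proof}
Shorten $J$ so that $J(0)$ is nonsingular. Since $r\notin U_x$, no trail through $x$ contains a piece of $J$, so Lemma \ref{l:slope} applies. Keep the notation and normalization of its proof, and let $m=\lim\mu(t)\in\R$. For $0<t<1$, let $\Delta_t$ be the polygon that Lemma \ref{l:triangle} associates to $x$, $J(0)$ and $J(t)$. By that lemma, the $\Delta_t$ increase with $t$ and lie in $U_x$.

\smallskip
\emph{Step 1: the two half-planes.}
Since $m>\mu(t)$, the leaf of slope $m$ going left from $J(t)$ enters $\Delta_t$. By \ref{bigon} it meets neither $J$ nor $\tau_t$ again, so it reaches $\tau_0$ at a point $w_t$. The segments $\ol{w_tJ(t)}$ are pairwise disjoint, since a triangle cannot have two parallel sides. Hence $w_t$ moves along $\tau_0$ toward $x$ and converges to a point $w$. For $t$ near $1$, the points $w_t$ lie in the interior of a segment $K\subset\tau_0$ ending at $w$, and $K$ is transverse to $\sF_m$.

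Let $H_0$ be the straight half-plane of slope $m$ that meets $K$ exactly in $w$. Let $H_1$ be the one that meets $J$ exactly in $r$. If $x\neq w$, the angle condition forces $\tau_0$ to continue from $w$ into the interior of $H_0$. So in either case $x\in H_0$.

The leaves through $w_t$ and $J(t)$ lie outside both half-planes and approach both boundaries. By Lemma \ref{l:straight}, either $(H_0,H_1)$ is a Reeb pair or $H_0=H_1$.

\smallskip
\emph{Step 2: $H_0\neq H_1$.}
Suppose they are equal. Then $\sigma=\ol{wr}$ exists and has slope $m$. Let $T$ be the polygon bounded by $\sigma$, $J$ and $\ol{wJ(0)}$. It has no interior singularities.

The arc $\tau_t$ separates from $\tau_0$ at $x$ or at a singularity, and does so before $w_t$. For $t$ near $1$ it therefore separates no later than $w$. So $\tau_t$, traced backward, crosses $T$ along a segment of slope $\mu(t)$ and reaches $\sigma$ at a point $p(t)$. These segments do not meet inside $T$, by \ref{bigon}. Hence $p(t)$ moves weakly monotonically toward $r$ and has a limit $p$.

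Suppose $p(t)=p$ for all $t$ near $1$. Since $\mu(t)\to m$, the direction of $\ol{pJ(t)}$ at $p$ tends to that of $\ol{pr}$. The angle condition is closed, so $\ol{xp}\cup\ol{pr}$ is an arc. This contradicts $r\notin U_x$.

Otherwise $p(t)\neq p$ for all $t$. For $t_0$ near $1$, the arc $J'=\ol{p(t_0)p}$ is then a segment with nonsingular initial point. By convexity of the $\Delta_t$, we have $J'\smallsetminus\{p\}\subset U_x$. The arcs from $x$ arrive at the points $p(t)$ with slopes $\mu(t)\neq m$, and these tend to the slope $m$ of $J'$. This contradicts Lemma \ref{l:slope}.

\smallskip
\emph{Step 3: the neighborhood of $H_1$.}
Take any arc of $\partial H_1$ with $r$ in its interior, and a thin trapezoid $Q$ outside $H_1$ with that base. We may assume that $J$ crosses $Q$ from base to base. Since $\tau_0\cap H_1=\emptyset$ by Lemma \ref{l:band}, we may also assume that $Q$ misses $\tau_0$. It suffices to show that every interior point $q$ of $Q$ is in $U_x$.

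The point $q$ lies on the leaf of slope $m$ through some $J(t)$. If $q$ is on $J$ or to its left, then $q\in\ol{w_tJ(t)}\subset\Delta_t$. If $q$ is to the right, let $\nu(s)$ be the slope of the segment $\ol{J(s)q}\subset Q$, for $t\leq s<1$. By \ref{mono}, $\nu$ decreases continuously from $\nu(t)=m$, while $\mu$ increases continuously to $m$. So $\mu(s)=\nu(s)$ for some $s$, and $\tau_s$ extends to $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Let $W$ be the union of $U_x$ and all the half-planes $H_1$ produced by Proposition \ref{p:window}. We claim that a segment starting in $W$ lies in $W$.

Suppose it starts in $U_x$ and leaves $U_x$. At its first point outside $U_x$ it reaches one of these half-planes transversally, and it stays there by \ref{bigon}. Suppose instead that it starts in some $H_1$ and leaves $H_1$. Then it immediately enters $U_x$, and the previous case applies.

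Any two points are connected by a finite chain of segments, so $W=Z$. Each $H_1$ is disjoint from $U_x$ by Lemma \ref{l:band}. It is connected, and it is open and closed in $Z\smallsetminus U_x$. So the $H_1$ are the components of $Z\smallsetminus U_x$. The remaining assertions follow from Lemma \ref{l:band}(1).
\end{proof}

\section{Closed trails}\label{s:loops}

Fix an essential $\delta\in\Gamma$. In Theorem \ref{thm:loops}, it is immediate that (a) implies (b). By Lemma \ref{l:band}(1), (a) also implies (c).

\subsection{Trails that wind}
The next lemma shows that (b) implies (a). Compare \cite[Theorem 9.7]{HVW}, where every point of a loop is required to be joined to its translate.

\begin{lemma}\label{l:three}
If $x$ is joined to $\delta^kx$ for some $k\geq3$, then $\delta$ has an axis.
\end{lemma}

\begin{proof}
Let $\tau=\ol{x\,\delta^kx}$. Follow its projection to the annulus $Z/\langle\delta\rangle$ until the first time it revisits a point. This gives a simple closed curve, which is not contractible because $\tau$ is injective. It is therefore a core curve. So $\tau$ contains a subarc $\ol{q\,gq}$, with $g=\delta^{\pm1}$, whose translates form a properly embedded line $L$. Write the endpoint of $\tau$ as $y=g^jx$, where $|j|\geq3$.

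If both angles of $L$ at $q$ are at least $\pi$, then $L$ is an axis. Suppose not, and let $D$ be the closed side of $L$ on which the angle at $q$ is less than $\pi$. The exterior angles $\theta$ of $D$ are all at least $\pi$, and the one at $q$ is larger. By \ref{GB}, applied in the annulus,
\begin{equation}\label{e:period}
\sum(\theta-\pi)\geq\pi\quad\text{over one period of $L$.}
\end{equation}

No arc leaves $D$ and returns, since it would cut off a polygon with only two angles less than $\pi$. By the angle condition, $\tau$ leaves $D$ immediately beyond each end of $\ol{q\,gq}$, unless it stops there. Thus the arcs $\ol{gq\,y}$ and $g^j\ol{xq}=\ol{y\,g^jq}$ meet $D$ only at $gq$ and $g^jq$, respectively. As these points are distinct, $y\notin D$.

Delete the piece that the two arcs share at $y$. Together with the part of $L$ from $gq$ to $g^jq$, they then bound a polygon outside $D$. Its three corners contribute less than $3\pi$ to $\sum(\pi-\theta)$, and the two arcs contribute at most $0$. The side on $L$ has $|j-1|\geq2$ periods, so it contributes at most $-\pi$ by \eqref{e:period}. The total is less than $2\pi$, which contradicts \ref{GB}.
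\end{proof}

\begin{lemma}\label{l:wrap}
Suppose $\delta$ has no axis. For every compact $K\subset Z$ there is an $N$ such that no trail meets both $K$ and $\delta^nK$ when $|n|\geq N$.
\end{lemma}

\begin{proof}
Put $g=\delta^3$. By Lemma \ref{l:three}, no arc contains two points of one $\langle g\rangle$-orbit. In particular, the translates $\tau_j=g^j\tau$ of a trail $\tau$ are pairwise disjoint.

We claim that a segment $e$ meets at most four of them. Suppose it meets five. Then some $\tau_j$ separates two others. Since $\tau\cap g\tau=\emptyset$, one of the half-planes $H$ bounded by $\tau$ satisfies $gH\subset H$ or $gH\cap H=\emptyset$. In the second case all the $g^jH$ are disjoint, by Brouwer's lemma that a path from $z$ to $g^jz$, $j\neq0$, meets its image under $g$ \cite{Br}. Then no $\tau_j$ separates two others.

So $gH\subset H$, and the $\tau_j$ are arranged in order. We may assume that $e$ meets $\tau_{-1},\dots,\tau_3$. The segments $e$ and $ge$ are disjoint, and both cross $\tau_1$ and $\tau_2$ transversally at nonsingular points. These four curves bound a polygon, which is convex by \ref{cvx}. It contains both $e\cap\tau_1$ and its image $ge\cap\tau_2$. This is a contradiction, and the claim follows.

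Choose a compact subannulus of $Z/\langle g\rangle$, with polygonal boundary, containing the images of $K$, $\delta K$ and $\delta^2K$. Its preimage is a strip tiled by the translates $g^jF$ of a polygon $F$. An excursion of $\tau$ outside this strip is disjoint from its image under $g$, so its endpoints are less than one period apart. Hence the integers $j$ for which $\tau$ meets $g^jF$ form an interval. By the claim, the number of such $j$ is at most four times the number of sides of $F$. This bound does not depend on $\tau$, and the lemma follows.
\end{proof}

\subsection{Finding a crossed Reeb pair}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
It remains to show that (c) implies (a). Suppose, for a contradiction, that $\delta$ has no axis and crosses no Reeb pair. Identify $Z$ with $\R^2$ so that $\delta(s,h)=(s+1,h)$, and call the sets $\{|h|\leq a\}$ \emph{slabs}.

By Lemma \ref{l:wrap}, a trail meets each slab in a compact set. So $h\to\pm\infty$ along each of its ends. If the two signs differ, one side of the trail contains the far left of every slab, and the other contains the far right. If both signs are negative, then $h$ is bounded above on one side, and we call that half-plane a \emph{low pocket}. The other side contains both far ends of every slab. \emph{High pockets} are defined symmetrically.

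For any $x$, Lemma \ref{l:wrap} shows that $U_x$ misses the far ends of each slab. Let $H^+$ and $H^-$ be the components of $Z\smallsetminus U_x$ containing the far right and far left ends. Theorem \ref{thm:arcs} gives Reeb pairs $(P^+,H^+)$ and $(P^-,H^-)$ with $x\in P^+\cap P^-$. Since $\delta$ crosses neither pair, both $P^+$ and $P^-$ are pockets.

\smallskip
\emph{Step 1: a low pocket $P$ and a high pocket $P'$ have disjoint interiors.}
Both ends of $\partial P'$ lie outside $P$, so by \ref{bigon} the trail $\partial P'$ misses the interior of $P$. That interior is connected and $h$ is unbounded below on it, so it lies outside $P'$.

\smallskip
\emph{Step 2: some point lies in the interior of no pocket.}
Otherwise, by Step 1 and the connectedness of $Z$, the interiors of the pockets of one type cover $Z$, and there are no pockets of the other type. Say the pockets are low. Cover the line $h=0$ by the interiors of the $\delta$-translates of finitely many of them. These all lie below some height $h_0>0$.

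Choose $x$ above $h_0$. The region $\{h>h_0\}$ is connected and meets the disjoint sets $P^+$ and $H^+$. So it contains points $u\in\partial P^+$ and $u'\in\partial H^+$. Take an arc of $\partial P^+$ through $u$ with both endpoints in $\{h<0\}$. A leaf of the band of $(P^+,H^+)$ that is close enough to the boundaries follows this whole arc, and elsewhere passes near $u'$. It therefore travels from $\{h>h_0\}$ to $\{h<0\}$ and back. In doing so it enters and leaves one of the covering pockets, which contradicts \ref{bigon}.

\smallskip
\emph{Step 3: the contradiction.}
Take $x$ as in Step 2, so that $x\in\partial P^+\cap\partial P^-$. Two pockets cannot cover $Z$, so Lemma \ref{l:straight} leaves two cases.

Suppose the exterior sectors of $P^+$ and $P^-$ at $x$ overlap in a sector of angle in $(0,\pi)$. The boundaries then cross at $x$, and the interiors meet. By Step 1 the two pockets have the same type, say low. Cut across this sector by a short segment from $\partial P^+$ to $\partial P^-$, and extend it to a trail $\ell$. One end of $\ell$ stays in $P^+$ and the other stays in $P^-$, so $\ell$ bounds a low pocket. The trail $\ell$ divides the quadrant $Z\smallsetminus(P^+\cup P^-)$ into a triangle at $x$ and a part containing all sufficiently high points. Hence $x$ is interior to this pocket, contrary to its choice.

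So $P^+=P^-$. We have $H^+\neq H^-$, since otherwise the half-plane opposite to $H^+$ would be a pocket with $x$ in its interior. Thus $H^+$ and $H^-$ are disjoint and have the same slope. By \S\ref{ss:band}, the leaves of that slope that approach $\partial P^+$ from outside approach both $\partial H^+$ and $\partial H^-$. So $(H^-,H^+)$ is a Reeb pair, and $\delta$ crosses it.
\end{proof}

\section{Reeb pairs on closed surfaces}\label{s:closed}

In this section $S$ is closed, so the action of $\Gamma$ on $Z$ is cocompact as well as properly discontinuous. Fix a Reeb pair $(H_0,H_1)$ of slope $m$, with the notation of \S\ref{ss:band}.

\begin{lemma}\label{l:decreasing}
Let $I$ be a segment. There is no sequence $g_j\in\Gamma$ such that every $g_j\rho$ crosses $I$ transversally at an interior point and $g_1H_0\supsetneq g_2H_0\supsetneq\cdots$.
\end{lemma}

\begin{proof}
Suppose there is one. The $g_j$ are distinct, so after discarding finitely many we may assume that no $g_jC$ meets $I$. By Lemma \ref{l:band}(2), the part of $I$ outside $g_jH_0$ lies in $g_jB$. Let $\Lambda$ be a leaf of slope $m$ through an interior point of $I$ outside $g_1H_0$. It meets $g_1B$ in a single segment $g_1\lambda_u$, because it crosses $g_1K_1$ only once.

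Let $j>1$. Both $\Lambda$ and $g_1\rho$ cross $I$ inside $g_jB$. Since $\Gamma$ preserves orientation, $g_1\rho$ crosses $I$ in the same direction as $g_j\rho$. So $\Lambda$ and $g_1\rho$ both continue through $g_jB$ to $g_jK_1$.

The piece of $g_jK_1$ between them leaves $g_1\rho$ to the outside of $g_1H_0$. By Lemma \ref{l:band}(2), it either meets $g_1C$ or ends on $g_1\lambda_u$. Thus every $g_jK_1$ meets the compact set $g_1(C\cup\lambda_u)$. This contradicts proper discontinuity.
\end{proof}

\begin{lemma}\label{l:periodic}
Some essential element of $\Gamma$ preserves $H_0$.
\end{lemma}

\begin{proof}
By \ref{deck}, an involution in $\Gamma$ preserves no half-plane. So suppose that the stabilizer of $H_0$ is trivial.

Cover a compact fundamental set by finitely many polygons with no side of slope $m$ and no singularity on their boundaries. The ray $\rho$ meets infinitely many translates of their sides. Prolonging the sides slightly, we find a segment $I$ and distinct $g_n\in\Gamma$ such that each $g_n\rho$ crosses the interior of $I$, at a point $y_n$.

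Pass to a subsequence for which no $g_nC$ meets $I$ and all the $g_nH_0$ contain the same end of $I$. These half-planes are distinct, and they are nested by Lemma \ref{l:straight}. So we may assume that they form a strictly monotone sequence. By Lemma \ref{l:decreasing}, it is increasing.

Then $y_{n+1}\in g_nB$, say $g_n^{-1}y_{n+1}\in\lambda_{t_n}$. The segments $g_n^{-1}I$ leave every compact set, so $t_n\to1$. Put $h_n=g_n^{-1}g_{n+1}$. The ray $h_n\rho$ passes through $g_n^{-1}y_{n+1}$ and follows $\lambda_{t_n}$ to $K_1(t_n)$. Since $h_nH_0\supset H_0$, the half-plane $h_nH_0$ meets $K_1$ in $K_1([t_n,1])$. Along a subsequence on which $t_n$ strictly increases, the $h_nH_0$ strictly decrease. This contradicts Lemma \ref{l:decreasing} with $I=K_1$.
\end{proof}

\begin{lemma}\label{l:partner}
A half-plane of $Z$ belongs to at most one Reeb pair.
\end{lemma}

\begin{proof}
Let $H$ belong to a Reeb pair, and let $\eta$ be an essential element preserving it. Let $K$ be a segment leaving a nonsingular point $a\in\partial H$ to the outside. Take a trapezoid $Q$ outside $H$ with base $\ol{a\,\eta a}$ and legs on $K$ and $\eta K$. After replacing $(\eta,Q)$ by $(\eta^{-1},\eta^{-1}Q)$ if necessary, the second leg is contained in the image of the first under $\eta$.

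Then every leaf parallel to $\partial H$ through the first leg remains, in one direction, in $\bigcup_{j\geq0}\eta^jQ$. This union is locally finite. So as their starting points tend to $a$, these half-leaves accumulate only on $\partial H$. Consequently the leaves approaching $\partial H$ cannot approach other half-planes in both directions.

If some half-plane had two partners, the three would be pairwise disjoint by Lemma \ref{l:straight}, and one sequence of leaves would approach all three boundaries. A subsequence passes them in a fixed order. The middle half-plane contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Lemmas \ref{l:periodic} and \ref{l:partner}, an essential element $\eta$ preserves both $H_0$ and $H_1$. So their boundaries are axes of $\eta$. No segment crosses the region between them, and by \ref{deck} that region is a full strip. This proves (1).

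An arc crossing a full strip has constant slope inside it. It would have to meet an axis of the same slope from within the strip, which is impossible because the angles there equal $\pi$. This, (1) and Theorem \ref{thm:arcs} give (2).

One direction of (3) is \cite[Proposition 1.5]{HVW}. For the other, suppose that $\delta$ has no axis. By Theorem \ref{thm:loops} it crosses a Reeb pair $(H_0,H_1)$. With $\eta$ as above, the class of $\eta$ has a full cylinder.

Fix a $\Gamma$-invariant proper path metric on $Z$. Any loop in the class of $\eta$ has an $\eta$-invariant lift, which stays at bounded distance from $\partial H_0$. Any loop in the class of $\delta$ has a $\delta$-invariant lift, whose ends go arbitrarily far from $\partial H_0$ on opposite sides. These two lifts meet. So the two classes have nonzero intersection number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
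Without singularities, closed trails are closed leaves. If there is no full cylinder, Theorem \ref{thm:closed}(3) shows that every nontrivial class is represented. Otherwise the represented classes have zero intersection with the core curve of a full cylinder. On a torus these are the powers of its primitive class, and all nontrivial powers are represented.
\end{proof}

\section{Triangulating zebra surfaces}\label{s:tri}

We prove Theorem \ref{thm:tri}. If $S$ has a leaf triangulation, then $Z$ is convex by \cite[Theorem 1.2]{HVW}, so it has no Reeb pair. The interior of a half-plane meets some triangle. It also contains a vertex of that triangle, since otherwise \ref{bigon} would place the triangle in the opposite half-plane. Thus (a) implies (b).

For the rest of the section assume (b), so that $Z$ is convex by Theorem \ref{thm:arcs}. We repeatedly enlarge a complex of saddle connections, a strategy familiar from \cite{KMS}. The point is to do this so that every compact set is covered after finitely many steps.

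\subsection{Cutting corners}
Suppose the segments $\ol{va}$ and $\ol{vb}$ make an angle in $(0,\pi)$ at $v$. The arc $\ol{ab}$ meets them only at $a$ and $b$, since otherwise it would follow them through $v$ and violate the angle condition. Let $\Delta(v;a,b)$ be the polygon given by Lemma \ref{l:triangle}, and call $\ol{ab}$ its \emph{base}. By \ref{bigon},
\begin{equation}\label{e:base}
\text{no segment crosses the interior of $\Delta(v;a,b)$ from the base to the base.}
\end{equation}

\begin{lemma}\label{l:sector}
Every open sector of angle $\pi$ at a point $p\in Z$ contains the initial direction of a segment from $p$ to a singularity.
\end{lemma}

\begin{proof}
The sector determines a half-plane with $p$ on its boundary and all interior angles equal to $\pi$. By (b), there is a singularity $s$ in its interior. The arc $\ol{ps}$ cannot start outside the half-plane, by \ref{bigon}. It cannot start along the boundary and turn inward, because of the angles. So it starts in the sector, and we follow it to its first singularity after $p$.
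\end{proof}

A \emph{net} is a nonempty $\Gamma$-invariant embedded graph in $Z$ whose edges are segments and fall into finitely many orbits. A \emph{system} is a net whose edges are saddle connections. A \emph{face} is a component of the complement, and a \emph{corner} is a sector between consecutive edges at a vertex. A face is \emph{bounded} if its image in $S$ is relatively compact. The \emph{filling} $|N|$ of a net $N$ is its union with its bounded faces.

A saddle connection never crosses its translates, because they have the same slope. So its orbit is a system, and systems exist by Lemma \ref{l:sector}.

\subsection{Enclosing a compact set}

\begin{lemma}\label{l:enclose}
For every system $G$ and compact $K\subset Z$, there is a system $G'\supset G$ with $K\subset|G'|$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:sector}, any point $p$ is joined to singularities $s_1,\dots,s_k$ by segments that surround $p$ with consecutive angles less than $\pi$. The union of the $\Delta(p;s_i,s_{i+1})$ is a compact neighborhood of $p$ whose frontier lies in finitely many saddle connections. Cover $K$ by finitely many such neighborhoods.

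Superimpose $G$ and the orbits of all these saddle connections, and declare the crossing points to be vertices. We obtain a net $N$ with $K\subset|N|$ and the following property:
\begin{equation}\label{e:corners}
\text{every corner at a nonsingular vertex has angle less than $\pi$.}
\end{equation}
We will enlarge $N$ until all these corners lie in bounded faces. Let $\ol{va}$ and $\ol{vb}$ bound a corner at a nonsingular vertex $v$ that lies in an unbounded face, and put $\Delta=\Delta(v;a,b)$.

\smallskip
\emph{Step 1: $N$ misses the interior of $\Delta$.}
Suppose not. No edge enters $\Delta$ through $v$ or through the interiors of $\ol{va}$ and $\ol{vb}$. Let $F$ be the component of $\Delta^\circ\smallsetminus N$ adjacent to these sides. Follow the boundary of $F$ in both directions from an edge inside $\Delta$, until the path meets the base or itself.

This cuts off a polygon $P\subset\Delta$ not containing $v$, so $F$ lies outside $P$. The vertices of the path inside $\Delta$ are nonsingular. By \eqref{e:corners}, the angles of $P$ at them exceed $\pi$, except possibly where the path closes up. The angles of $P$ along the base are at least $\pi$. So $P$ has at most two angles less than $\pi$, which contradicts \ref{GB}.

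It follows from \eqref{e:corners} that no nonsingular vertex of $N$ is interior to the base. Cut the base into segments at its singularities. Each of these is an edge of $N$ or has interior disjoint from $N$.

\smallskip
\emph{Step 2: no translate of one of these segments meets the interior of $\Delta$.}
Suppose a segment $f$ of the base of $g\Delta$ does. It crosses no edge of $N$, and its endpoints are not interior to $\Delta$. By \eqref{e:base}, it must issue from $v$ into our corner.

Since $v$ is nonsingular, it is an end of the base of $g\Delta$, say $v=ga$. No edge of $N$ lies between $f$ and $g\ol{va}$, so $g\ol{va}$ is one of $\ol{va}$ and $\ol{vb}$. It is not $\ol{vb}$, which has a different slope. So $g$ reverses $\ol{va}$. But then $g\Delta$ lies on the other side of that edge, and $f$ is not in our corner.

\smallskip
\emph{Step 3: conclusion.}
By Steps 1 and 2, adding the orbit of the base gives a net. It has the same nonsingular vertices, it satisfies \eqref{e:corners}, and $\Delta^\circ$ is one of its faces. At a nonsingular vertex, a new edge only cuts off a translate of $\Delta$ along one side of an old corner. So the number of orbits of corners at nonsingular vertices that lie in unbounded faces has decreased. After finitely many steps it is zero.

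Let $G'$ consist of $G$ together with those edges of the final net whose endpoints are both singular. This is a system. Every discarded edge has a nonsingular endpoint, so the faces on both its sides are bounded. Discarding these edges therefore only merges bounded faces, and $|G'|\supset|N|\supset K$.
\end{proof}

\subsection{Filling with triangles}

\begin{lemma}\label{l:fill}
Every system is contained in a system with the same filling, in which each bounded face is a triangle bounded by three saddle connections and containing no singularity.
\end{lemma}

\begin{proof}
Add orbits of saddle connections lying in bounded faces for as long as possible. The process stops, because their images are disjoint and pairwise non-isotopic arcs in a compact subsurface of $S$ with finitely many singularities. Let $F$ be a bounded face of the resulting system.

We claim that $F$ contains no open sector $\Theta$ of angle $\pi$ based at a singularity $v$. Suppose it does. By Lemma \ref{l:sector}, a saddle connection leaves $v$ in $\Theta$. By maximality it crosses an edge. Let its first crossing be at a point $z$ of an edge $\ol{cd}$.

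By \eqref{e:base}, no edge enters $\Delta(z;v,c)$ or $\Delta(z;v,d)$. So the first saddle connections of $\ol{vc}$ and $\ol{vd}$ cross no edge. By Lemma \ref{l:triangle} applied to $v,c,d$, they bound a sector at $v$ of angle less than $\pi$ containing $\ol{vz}$. Hence one of them lies in $\Theta$ and could have been added. This proves the claim.

Thus $F$ contains no singularity, and all its corners have angle less than $\pi$. Let $\ol{va}$ and $\ol{vb}$ bound one of them. By \eqref{e:base}, the interior of $\Delta(v;a,b)$ lies in $F$. By the claim, no singularity is interior to its base. So the base is a saddle connection that crosses no edge, and by maximality it is an edge. Therefore $F$ is the interior of this triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Take compact sets $K_n$ whose interiors exhaust $Z$. Applying Lemmas \ref{l:enclose} and \ref{l:fill} alternately, we obtain increasing systems $G_n$ such that $|G_n|$ contains $K_n$ and is triangulated by $G_n$. A triangle of $G_n$ remains a face of every later system, since no saddle connection can enter it without crossing a side. So $\bigcup G_n$ is a locally finite, $\Gamma$-invariant triangulation of $Z$ by saddle connections.

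An element of $\Gamma$ that preserves a triangle preserves each side, since the three slopes differ. It then fixes the singular vertices and is trivial. So the open triangles embed in $S$ and contain no poles.
\end{proof}

\section{Euclidean cone surfaces}\label{s:cone}

We use standard facts about $\mathrm{CAT}(0)$ spaces from \cite[Chapters II.2, II.4--II.6]{BH}. The idea is to minimize length in a finite subcomplex, and to show that the minimizer stays away from its frontier.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
For two points of the universal cover $\tilde S$, let $X=\tilde S$ and let $c$ be a simple polygonal path between them. For a nontrivial deck transformation $\delta$, let $X$ be the annulus $\tilde S/\langle\delta\rangle$ and let $c$ be a simple polygonal core curve. Let $k$ be the number of corners of $c$, counting any cone points on it. Call $\theta(v)-2\pi$ the \emph{excess} of $v$.

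Consider the simple edge paths in $X$ that start on a triangle meeting $c$ and whose intermediate vertices have total excess at most $k\pi$. We claim there are only finitely many. Otherwise K\"onig's lemma gives an infinite simple path in $X$ of finite total excess. Its image in $S$ visits each vertex finitely often, so it contains an infinite simple path of finite total excess. This contradicts the hypothesis. Let $V$ be the finite set of vertices on these paths.

Choose a finite connected subcomplex $D\subset X$ that contains a neighborhood of $c\cup V$ and has no relatively compact complementary component. Its preimage $\tilde D\subset\tilde S$ is simply connected, and it is $\mathrm{CAT}(0)$ in its path metric. Let $\sigma$ be a shortest curve in $D$ homotopic to $c$. Its preimage $\tilde\sigma$ is a geodesic segment or an axis of $\delta$ in $\tilde D$, so $\sigma$ is simple. It suffices to prove that every vertex $w\in\sigma\smallsetminus c$ lies in $V$, for then $\sigma$ is a geodesic of $X$.

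If $\sigma$ and $c$ are disjoint, let $R$ be the annulus between them. Otherwise, lift the component of $\sigma\smallsetminus c$ containing $w$, and let $R$ be the disk it bounds with a subarc of the preimage of $c$. In the case of loops this subarc covers at most one period, because $\sigma$ is simple. The region $R$ lies in $D$ or $\tilde D$, so its angles along $\sigma$ are at least $\pi$. By the Gauss--Bonnet formula, the interior vertices of $R$ have total excess at most $k\pi$.

The function $f=d(\cdot,\tilde\sigma)$ on $\tilde D$ is convex, and it is $\delta$-invariant in the case of loops. Since the angle of $R$ at $w$ is at least $\pi$, some edge leaves $w$ into the interior of $R$. By convexity, $f$ strictly increases along it.

At an interior vertex $u$ of $R$ with $f(u)>0$, the derivative of $f$ is positive along any extension of the shortest path from $\tilde\sigma$ to $u$. Since $f$ is convex on each triangle, its derivative is also positive along some edge at $u$. Then $f$ strictly increases along that entire edge.

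Continuing in this way gives an edge path from $w$ on which $f$ strictly increases. It never returns to $\sigma$ and never repeats a vertex of $X$, so it eventually meets $c$. Until then its vertices are distinct interior vertices of $R$. Reversing this path shows that $w\in V$.
\end{proof}

\section{Questions}\label{s:questions}

Our results say which classes contain a closed trail. They do not say which of those contain a closed leaf. Every closed dilation surface has a cylinder \cite{BGT}, and Corollary \ref{cor:torus} gives the same conclusion for nonsingular zebra tori. We have not settled the general case, which is \cite[Question 11.2]{HVW}.

\begin{question}
Is there a closed zebra surface on which every essential class contains exactly one closed trail?
\end{question}

By Theorem \ref{thm:closed}, a closed zebra surface without cylinders would have this property.

\begin{question}
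In Theorem \ref{thm:cone}, can the divergence hypothesis be replaced by a necessary and sufficient condition, as Theorems \ref{thm:arcs} and \ref{thm:loops} provide for zebra surfaces?
\end{question}

\end{document}
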